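\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\PPn}{{\PP^n}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\de}{({\mathbf d},{\mathbf e})}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\kur}{Kur}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}

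\title[Classification and moduli of weighted Tango bundles]{Weighted Tango Bundles On $\PPn$: Classification And Global Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 4$ we characterize the weighted Tango bundles on $\PPn$ by their intermediate cohomology. We prove that the stable ones of given weights form a smooth, irreducible and rational open subset of the moduli space, and we compute its dimension. We extend this description to arbitrary ranks and degrees, where we also solve the existence problem. For every $n\ge4$ we find weights for which the moduli space has a second component.
\end{abstract}

\maketitle

Few non-split vector bundles of rank $n-1$ on the complex projective space $\PPn$ are known for large even $n$. The first ones are due to Tango \cite{Tan}. Starting from Horrocks' generalized pull-back \cite{Hor,AO}, Cascini \cite{Cas} enlarged Tango's family to that of the weighted Tango bundles. He proved that a stable weighted Tango bundle has a smooth neighborhood in the moduli space, all of whose points are weighted Tango bundles of the same weights. Bahtiti \cite{Bah} extended this result to any system of degrees in arithmetic progression. Further bundles of rank $n-1$, related to Westwick's matrices of constant rank \cite{Wes}, were constructed by Boralevi, Faenzi and Lella \cite{BFL}.

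The theorems of Cascini and Bahtiti are local, and they concern special degrees. Here we determine all the degrees that can occur and we describe the corresponding families globally. We assume $n\ge4$ throughout. For $n=3$ one finds generalized null correlation bundles, for which we refer to \cite{Ein,KTT}.

Fix integers $d_0\ge\dots\ge d_n>0$ and $e_1\ge\dots\ge e_N$, and put
$$\cB=\bigoplus_{i=0}^n\OO(d_i),\qquad \cC=\bigoplus_{j=1}^N\OO(e_j).$$
We say that a vector bundle $F$ on $\PPn$ has {\it type} $\de$ if there is an exact sequence
\begin{equation}\label{res}
0\rightarrow\OO\stackrel{f}{\longrightarrow}\cB\stackrel{\sigma}{\longrightarrow}\cC\rightarrow F\rightarrow0 .
\end{equation}
Its rank is $N-n$. The {\it weighted Tango bundles of weights $\alpha$ and $\gamma$} are the bundles with
\begin{equation}\label{tango}
N=2n-1,\qquad d_i=\gamma+(n-2i)\alpha,\qquad e_j=2\gamma+2(n-j)\alpha ,
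\end{equation}
where $2\alpha\ge0$ and $\gamma-n\alpha>0$ are integers. They are slope stable exactly when $\gamma>2(n-1)\alpha$. For integral $\alpha$ the twists $F(-3\gamma)$ are the bundles of \cite{Cas}; allowing $\alpha$ to be a half-integer gives those of \cite{Bah}.

Let $S=\CC[x_0,\dots,x_n]$ and $\HH^i_*(F)=\bigoplus_m\HH^i(F(m))$. Writing $\hom$ for $\dim\Hom$, we set
\begin{align*}
\nu\de={}&h^0(\cB)+\sum_{q=2}^{n+1}(-1)^q\hom(\wedge^q\cB,\cC)\\
&+\hom(\cC,\cB)-\hom(\cB,\cB)-\hom(\cC,\cC),
\end{align*}
which is an explicit sum of binomial coefficients. We denote by $\cM$ the moduli space of slope stable bundles with the rank and Chern classes under consideration. Our principal statement reads as follows.

\begin{thm}\label{main}
Let $F$ be a vector bundle of rank less than $n$ on $\PPn$.
\begin{enumerate}
\item $F$ is a twist of a weighted Tango bundle if and only if $\HH^i_*(F)=0$ for $1\le i\le n-3$ and $\HH^{n-2}_*(F)$ is, up to a shift, a complete intersection $S/(f_0,\dots,f_n)$ of forms of arbitrary positive degrees.
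\item If $F$ is a stable weighted Tango bundle, then all the bundles of $\cM$ satisfying these conditions are weighted Tango bundles with the weights of $F$. They form a Zariski open subset $\cT\subseteq\cM$ which is smooth, irreducible and rational, of dimension $\nu\de$.
\end{enumerate}
\end{thm}

In particular the arithmetic progression in (\ref{tango}) is forced. This is the extremal case of a result valid for all ranks and all degrees.

\begin{thm}\label{general}
Let $\de$ be arbitrary.
\begin{enumerate}
\item Bundles of type $\de$ exist if and only if every pair $0\le i<k\le n$ satisfies at least one of the conditions
\begin{itemize}
\item[(a)] $N>i+k$ and $e_{i+k+1}\ge d_i+d_k$;
\item[(b)] $N\ge i+k$ and $e_{a+b}=d_a+d_b$ whenever $0\le a<b$, $a\le i$, $b\le k$.
\end{itemize}
\item A bundle of type $\de$ has smooth Kuranishi space, and its small deformations have type $\de$.
\item The stable bundles of type $\de$, if there are any, form a smooth, irreducible and rational Zariski open subset of $\cM$, of dimension $\nu\de$.
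\end{enumerate}
\end{thm}

For $(\alpha,\gamma)=(0,1)$, the parametrization of the Tango bundles by an open subset of a Grassmannian goes back to Moore \cite{Moo}. Bundles with a resolution of length one are treated in \cite{BS,Zha}. Smooth rational open subsets of moduli spaces of syzygy bundles are constructed in \cite{FM}, under vanishing hypotheses that we do not make.

The strongest conceivable form of theorem \ref{main} would be the equality $\cT=\cM$. It fails in every dimension.

\begin{thm}\label{second}
Let $\alpha>0$ and $\gamma=(2r+1)n\alpha$, with $r\ge2$ an integer. Then $\cT$ is non-empty and is not dense in $\cM$. In particular $\cM$ is reducible.
\end{thm}

We do not decide whether $\cT$ is always closed in $\cM$, that is, whether it is a connected component.

\vskip 1 cm
\section{\bf Introduction.}

Let $\mm=(x_0,\dots,x_n)$ and let $V$ be a vector space with basis $v_0,\dots,v_n$. We regard $f=(f_0,\dots,f_n)\in\HH^0(\cB)$ as a polynomial map $\CC^{n+1}\to V$, and we call it {\it regular} if $f^{-1}(0)=\{0\}$. This holds in (\ref{res}), since $F$ is locally free. A regular $f$ is finite and surjective, and $S/(f)$ is an Artinian Gorenstein algebra of top degree $\sum(d_i-1)$. We write $Q_f=\cB/\OO$.

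Consider an exact sequence of vector bundles of the form (\ref{res}), where for the moment the split bundle $\cB$ may have any rank. Breaking it and its dual into short exact sequences, we obtain
\begin{equation}\label{coh}
\begin{gathered}
\HH^i_*(Q_f)=0\quad(1\le i\le n-2),\qquad \HH^i_*(F)=0\quad(1\le i\le n-3),\\
\HH^2_*(F^*)\simeq S/(f).
\end{gathered}
\end{equation}
In particular $\HH^0_*$ turns (\ref{res}) into a free resolution of $\HH^0_*(F)$.

We return to $\rk\cB=n+1$. The rows of $\sigma$ are syzygies of the regular sequence $f$, hence combinations of Koszul relations. Therefore the $j$-th component of $\sigma(x)y$ is $\omega_j(x,f(x)\wedge y)$, where
$$\omega_j(x,p)=\sum_{a<b}\omega_j^{ab}(x)\,p_{ab},\qquad \omega_j^{ab}\in S_{e_j-d_a-d_b},$$
and the $p_{ab}$ are the coordinates of $p\in\wedge^2V$. Conversely, a regular $f$ and an element $\omega=(\omega_j)$ of $\Omega=\Hom(\wedge^2\cB,\cC)$ define a bundle of type $\de$ if and only if the $\omega_j$ have no common zero on
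$$Z=\{(x,p)\ :\ x\ne0,\ p\ne0,\ f(x)\wedge p=0\}.$$
We grade the variables by $\deg x_i=1$ and $\deg p_{ab}=d_a+d_b$. This grading and the rescaling of $p$ define a free action of $(\CC^*)^2$ on $Z$, which preserves the zeros of each $\omega_j$. The quotient is closed in the bundle of lines of $\wedge^2\cB$, so it is projective.

Order the pairs $a<b$ by setting $(a,b)\le(i,k)$ when $a\le i$ and $b\le k$; in this case $d_a+d_b\ge d_i+d_k$. Let $Y_{ik}$ be the set of decomposable bivectors such that $p_{ab}=0$ unless $(a,b)\le(i,k)$. It is the cone over a Schubert variety, and it is irreducible of dimension $i+k$. The cells $Y^\circ_{ik}=Y_{ik}\cap\{p_{ik}\ne0\}$ partition the non-zero decomposable bivectors. The opposite cone $Y^{ik}$, where $p_{ab}=0$ unless $(a,b)\ge(i,k)$, has codimension $i+k-1$ in the cone $Y_{n-1,n}$ of all decomposable bivectors.

We will use two classical results.

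\medskip
\noindent{\it Connectedness theorem} \cite[Theorem 3.3.3]{Laz}. The intersection of an irreducible projective variety $X\subseteq\PP^M$ with a linear space of codimension less than $\dim X$ is connected.

Passing to a Veronese embedding and to powers of the equations, we get the following form. If $A$ is a graded domain generated over $\CC$ by finitely many elements of positive degree, then at most $\dim A-2$ homogeneous elements of positive degree have a connected zero locus in $\Proj A$.

\medskip
\noindent{\it Miyata's lemma} \cite{Miy}. If a group $H$ acts on a polynomial ring $K[y]$ by automorphisms preserving the field $K$, then $K(y)^H=K^H(u)$ for some invariant $u\in K[y]$. Thus $K(y)^H$ is a purely transcendental, possibly trivial, extension of $K^H$.

\vskip 1 cm
\section{\bf Admissible Degrees.}

In this section we establish the first part of theorem \ref{general}, in a slightly sharper form.

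\begin{prop}\label{exist}
Let $f$ be regular. An exact sequence of vector bundles (\ref{res}) beginning with $f$ exists if and only if every pair $(i,k)$ satisfies {\rm (a)} or {\rm (b)}.
\end{prop}

Necessity rests on the next lemma, which allows us to set $x=0$ in the equations. It is in the spirit of the results of Kleiman and Thorup on integral dependence \cite{KT}. The additional variables $z_l$ will be needed in section 3.

\begin{lemma}\label{key}
Let $f$ be regular, let $z_1,\dots,z_s$ $(s\ge0)$ be variables of arbitrary integer degrees, and let
$$X=\{(x,p,z)\in\CC^{n+1}\times Y_{ik}\times\CC^s\ :\ f(x)\wedge p=0\}.$$
Let $h_1,\dots,h_m$, with $m\le i+k+s$, be homogeneous polynomials which are linear forms in $(p,z)$ with coefficients in $S$. Suppose that each of their common zeros in $X$ satisfies $x=0$ or $(p,z)=0$. Then each of these zeros satisfies $(p,z)=0$.
\end{lemma}

\begin{proof}
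The pairs $(v,p)\in V\times(Y_{ik}\setminus0)$ with $v\wedge p=0$ form a vector bundle of rank two over $Y_{ik}\setminus0$, hence an irreducible variety $U$ of dimension $i+k+2$. Since $f$ is finite and surjective, some irreducible component of $(f\times{\rm id})^{-1}(U)$ maps onto $U$. Let $X_0$ be its closure in $\CC^{n+1}\times Y_{ik}$, and let $X'=X_0\times\CC^s\subseteq X$.

The variety $X'$ is irreducible of dimension $i+k+s+2$. As $f^{-1}(0)=\{0\}$, it contains the whole of
$$X\cap\{x=0\}=\{0\}\times Y_{ik}\times\CC^s.$$
The grading and the rescaling of $(p,z)$ are actions of a connected group, so they preserve the chosen component, and hence $X'$. Letting $(p,z)$ tend to zero, we see that $X'$ contains a point $(x,0,0)$ with $x\ne0$.

Add the same large integer to the degrees of all the $p_{ab}$ and $z_l$. Then all the variables have positive degree, and $X'$ and the $h_j$ are still homogeneous. Since $m\le\dim X'-2$, the zero locus of the $h_j$ in $\Proj\CC[X']$ is connected. By hypothesis it is covered by the disjoint closed sets $\{x=0\}$ and $\{(p,z)=0\}$. It meets the second one at $(x,0,0)$, so it does not meet the first.
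\end{proof}

\begin{proof}[Proof of proposition \ref{exist}]
Suppose that $\omega\in\Omega$ has no zero on $Z$, and that (a) fails for $(i,k)$. Put $m=i+k$. If $j>m$, then $e_j<d_a+d_b$ for all $(a,b)\le(i,k)$, so $\omega_j$ vanishes identically on $\CC^{n+1}\times Y_{ik}$. Thus lemma \ref{key}, with $s=0$, applies to the $\omega_j$ with $j\le\min(m,N)$. It shows that the linear forms
$$\bar\omega_j(p)=\omega_j(0,p)=\sum_{d_a+d_b=e_j}\omega_j^{ab}\,p_{ab},\qquad j\le\min(m,N),$$
have no common zero on $Y_{ik}\setminus0$. Consequently, on any closed subcone of $Y_{ik}$ of dimension $c$, at least $c$ of them are not identically zero. Taking $Y_{ik}$ itself gives $N\ge m$.

Now let $(a,b)\le(i,k)$. The form $\bar\omega_j$ vanishes on $Y_{ab}$ unless $e_j\ge d_a+d_b$. As $\dim Y_{ab}=a+b$, we get $e_{a+b}\ge d_a+d_b$.

The cone $Y_{ik}\cap Y^{ab}$ contains $v_i\wedge v_k$, a smooth point of $Y_{n-1,n}$, so its dimension is at least $m-(a+b)+1$. The form $\bar\omega_j$ vanishes on it unless $e_j\le d_a+d_b$. So at least $m-(a+b)+1$ of the numbers $e_1\ge\dots\ge e_m$ are at most $d_a+d_b$, which means that $e_{a+b}\le d_a+d_b$. This proves (b).

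For the converse it is enough to find, for each pair $(i,k)$, a non-empty open subset of $\Omega$ whose elements have no zero on
$$Z^\circ_{ik}=\{(x,p)\in Z: p\in Y^\circ_{ik}\}.$$

Assume (a). For $j\le i+k+1$ the coefficient $\omega_j^{ik}$ is an arbitrary form of non-negative degree. Hence vanishing at a given point of $Z^\circ_{ik}$ imposes at least $i+k+1$ independent linear conditions on $\omega$. Since $\dim Z^\circ_{ik}=i+k+2$, the incidence variety in $\Omega\times Z^\circ_{ik}$ has dimension at most $\dim\Omega+1$. Its fibers over $\Omega$ are unions of two-dimensional orbits of $(\CC^*)^2$, so it does not dominate $\Omega$.

Assume (b). Having no zero on $\{(x,p)\in Z:p\in Y_{ik}\}$ is an open condition on $\omega$, because the quotient of this set by $(\CC^*)^2$ is projective. By (b), the classical linear forms
$$\omega_j=\sum_{(a,b)\le(i,k),\ a+b=j}p_{ab}$$
define an element of $\Omega$. This element satisfies the condition: on each cell $Y^\circ_{ab}\subseteq Y_{ik}$ we have $\omega_{a+b}=p_{ab}\ne0$.
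\end{proof}

\vskip 1 cm
\section{\bf Weighted Tango Bundles.}

We now specialize to rank less than $n$. The degrees (\ref{tango}) satisfy (b) for every pair, so weighted Tango bundles exist for all weights.

\begin{prop}\label{char}
A bundle $F$ of rank less than $n$ satisfies the cohomological conditions of theorem \ref{main} if and only if it is a twist of a weighted Tango bundle.
\end{prop}

\begin{proof}
A complete intersection $S/(f)$ is isomorphic to its graded dual, up to a shift. So weighted Tango bundles satisfy the conditions, by (\ref{coh}) and Serre duality.

Conversely, suppose that $F$ satisfies them. The module $M=\HH^0_*(F)$ has depth $n-1$, so its minimal free resolution has the form
$$0\rightarrow L_2\rightarrow L_1\rightarrow L_0\rightarrow M\rightarrow0 .$$
By local duality, the cokernel $\Ext^2_S(M,S)$ of $L_1^*\to L_2^*$ is a shift of the graded dual of $\HH^{n-2}_*(F)$, hence a shift of $S/(f)$. By minimality $L_2$ has rank one, and after twisting $F$ we may assume $L_2=S$. The surjection of $L_1^*$ onto the ideal $(f)$ is then given, in a suitable homogeneous basis, by $(f_0,\dots,f_n,0,\dots,0)$. Passing to sheaves, we obtain
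$$0\rightarrow Q_f\oplus\bigoplus_{l=1}^s\OO(w_l)\xrightarrow{(\sigma,\tau)}\cC\rightarrow F\rightarrow0,$$
where the entries of $\tau$ lie in $\mm$ and $\cC$ is split of rank
$$N=n+s+\rk F\le2n-1+s.$$

We claim that $s=0$. Represent $\sigma$ by $\omega\in\Omega$, give $z_l$ the degree $w_l$, and set
$$h_j=\omega_j(x,p)+\sum_l\tau_{jl}(x)z_l,\qquad j=1,\dots,N.$$
As $F$ is locally free, $(\sigma,\tau)$ is injective on every fiber. So the $h_j$ satisfy the hypothesis of lemma \ref{key} with $(i,k)=(n-1,n)$. But they all vanish at every point $(0,0,z)$, because $\tau(0)=0$. The lemma therefore forces $s=0$.

Thus $F$ has some type $\de$ with $N\le2n-1$. The pair $(n-1,n)$ cannot satisfy (a), so by proposition \ref{exist} it satisfies (b). This gives $N=2n-1$ and $e_{a+b}=d_a+d_b$ for all $a<b$. Put $\delta_i=d_{i-1}-d_i$. For $k\ge i+2$ the equality $d_{i-1}+d_k=d_i+d_{k-1}$ gives $\delta_i=\delta_k$. Hence $\delta_1=\delta_3=\dots=\delta_n$ and, since $n\ge4$, also $\delta_2=\delta_4$. Calling the common value $2\alpha$ and setting $\gamma=d_n+n\alpha$, we arrive at (\ref{tango}).
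\end{proof}

\begin{remark}
For the degrees (\ref{tango}) the bundles can be listed explicitly. A pair $(f,\omega)$ with $f$ regular defines a bundle if and only if the kernel of the constant part $\bar\omega$ contains no non-zero decomposable bivector, that is, if and only if $\bar\omega$ defines a classical Tango bundle. Necessity is lemma \ref{key}. Sufficiency is clear for $\alpha=0$, where $\omega=\bar\omega$. For $\alpha>0$ the condition implies that the constants $\omega^{ik}_{i+k}$ are all non-zero, and this suffices because $\omega_{i+k}=\omega^{ik}_{i+k}\,p_{ik}$ on $Z^\circ_{ik}$.
\end{remark}

The following criterion, and its proof, are those of \cite[section 3]{Cas}. We repeat the argument because in section 5 we need it with no restriction on the rank of $\cB$.

\begin{lemma}\label{stab}
Let $F$ be a bundle of rank $n-1$ in an exact sequence (\ref{res}), where $\cB$ is split of any rank and the entries of $\sigma$ lie in $\mm$. Then $F$ is stable if and only if $e_1<\mu(F)=c_1(F)/(n-1)$.
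\end{lemma}

\begin{proof}
The map $\OO(e_1)\to F$ is non-zero, so the condition is necessary. For the converse, let $1\le q\le n-2$. The sequences
$$0\rightarrow S^{k-1}\cB\rightarrow S^k\cB\rightarrow S^kQ_f\rightarrow0$$
give $\HH^k_*(S^kQ_f)=0$ for $1\le k\le q$. From the resolution
$$0\rightarrow S^qQ_f\rightarrow\dots\rightarrow Q_f\otimes\wedge^{q-1}\cC\rightarrow\wedge^q\cC\rightarrow\wedge^qF\rightarrow0$$
we deduce that $\HH^0_*(\wedge^q\cC)\to\HH^0_*(\wedge^qF)$ is surjective. A subsheaf of $F$ of rank $q$ and degree $c$ gives a non-zero section of $(\wedge^qF)(-c)$. Hence $c\le qe_1<q\mu(F)$.
\end{proof}

For the degrees (\ref{tango}) we have $\mu(F)=3\gamma$, and the criterion becomes $\gamma>2(n-1)\alpha$.

\begin{lemma}\label{chern}
If twists of two weighted Tango bundles have the same Chern classes, then the two bundles have the same weights.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class and $D=\gamma^2-n^2\alpha^2>0$. The class $\ch(F)e^{-\mu(F)h}$ is unchanged by twisting. By (\ref{res}) it equals $n-1-c_2h^2+\frac12c_3h^3+\dots$, where
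$$c_2=(n-2)\Big(D-\frac{n(n-1)}6\,\alpha^2\Big),\qquad c_3=2(n-3)\,\gamma D .$$
When $c_2$ is fixed, $D$ and $\gamma=\sqrt{D+n^2\alpha^2}$ are strictly increasing functions of $\alpha$, and therefore so is $c_3$.
\end{proof}

\vskip 1 cm
\section{\bf Deformations And Moduli.}

Let $\de$ be any type for which bundles exist, and let $P$ be the set of pairs $(f,\sigma)$ occurring in (\ref{res}). For regular $f$, the exactness of the Koszul complex shows that the linear equations $\sigma f=0$ have a space of solutions of dimension $\sum_{q\ge2}(-1)^q\hom(\wedge^q\cB,\cC)$, independent of $f$. So these equations define, as a scheme, a vector bundle over the open set of regular elements of $\HH^0(\cB)$, and $P$ is open in this bundle. Thus $P$ is smooth and irreducible, and
\begin{equation}\label{dimP}
\dim P=h^0(\cB)+\sum_{q\ge2}(-1)^q\hom(\wedge^q\cB,\cC).
\end{equation}
Let $P^s\subseteq P$ be the open set where the cokernel is stable, and let $\cT$ be the image of the classifying morphism $P^s\to\cM$.

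\begin{prop}\label{def}
If $F$ has type $\de$, then its Kuranishi space $\kur F$ is smooth and its small deformations have type $\de$. If $\cT$ is not empty, then it is a smooth irreducible open subset of $\cM$ of dimension $\nu\de$.
\end{prop}

\begin{proof}
Let $F$ be defined by $(f,\sigma)\in P$, and let $\widetilde F$ be a deformation of $F$ over $\CC[\varepsilon]$, with $\varepsilon^2=0$. By (\ref{coh}) we have $\HH^1_*(F)=0$, so $\cC\to F$ lifts to a surjection $\cC[\varepsilon]\to\widetilde F$. Its kernel $\widetilde Q$ is a deformation of $Q_f$. Since $\HH^1_*(Q_f)=0$, the map $\cB\to Q_f$ lifts in turn to a surjection $\cB[\varepsilon]\to\widetilde Q$. The new kernel is a deformation of $\OO$, hence trivial. So $\widetilde F$ comes from a tangent vector to $P$, and the Kodaira--Spencer map
$$T_{(f,\sigma)}P\rightarrow\HH^1(\End F)$$
is surjective.

The germ $\kur F$ is a closed analytic subgerm of $\HH^1(\End F)$, and the family over $P$ is induced by a map from the germ of $P$ to $\kur F$ whose differential is the Kodaira--Spencer map \cite{FK}. As $P$ is smooth, the composite map to $\HH^1(\End F)$ is a submersion. Hence $\kur F$ is the whole germ of $\HH^1(\End F)$, and each of its points comes from $P$.

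If $F$ is stable, then $\kur F$ is the germ of $\cM$ at $F$ (cf.\ \cite[Theorem 4.5.1]{HL}). So $P^s\to\cM$ is a smooth morphism, and its image $\cT$ is open, smooth and irreducible.

The group $G=\Aut\cB\times\Aut\cC$ acts on $P$ by $(b,c)(f,\sigma)=(bf,c\sigma b^{-1})$. The entries of $\sigma$ lie in $(f)\subseteq\mm$, so (\ref{res}) gives the minimal free resolution of $\HH^0_*(F)$. By the uniqueness of this resolution, the fibers of $P^s\to\cT$ are the $G$-orbits.

Let $(b,c)$ fix $(f,\sigma)\in P^s$. It acts on $F$ by a scalar $\lambda$. Then $c-\lambda$ takes values in $Q_f$, and since $\HH^1_*(\OO)=0$ we can write $c=\lambda+\sigma u$ with $u\in\Hom(\cC,\cB)$. Now $\sigma(b-\lambda-u\sigma)=0$ and $\Hom(\cB,\OO)=0$, so $b=\lambda+u\sigma$. The equality $bf=f$ gives $\lambda=1$. Conversely, every pair $(1+u\sigma,1+\sigma u)$ fixes $(f,\sigma)$, and it is invertible because it is the identity modulo $\mm$.

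Finally, $u$ is determined by $\sigma u$, because $\Hom(\cC,\OO)=0$: if some $e_j$ were at most $0$, the $j$-th row of $\sigma$ would vanish and $\OO(e_j)$ would split off $F$. So the stabilizer has dimension $\hom(\cC,\cB)$, and (\ref{dimP}) gives
$$\dim\cT=\dim P-\dim G+\hom(\cC,\cB)=\nu\de .\qedhere$$
\end{proof}

It remains to determine the birational type of $\cT$.

\begin{prop}\label{rat}
If $\cT$ is not empty, then it is rational.
\end{prop}

The bundle $Q_f$ need not be simple, and the following lemma takes care of its automorphisms.

\begin{lemma}\label{grass}
Let a group $H$ act on a field $K$, and semilinearly on a finite-dimensional $K$-vector space $W$, preserving a complete flag. Let $L$ be the function field of the Grassmannian of $m$-dimensional subspaces of $W$. Then $L^H$ is purely transcendental over $K^H$.
\end{lemma}

\begin{proof}
Let $W'$ be the member of the flag of codimension $m$. The complements of $W'$ form an invariant open subset of the Grassmannian. This subset is an affine space under $\Hom(W/W',W')$, and the latter has an invariant complete flag. So there are affine coordinates $y_1,y_2,\dots$ such that
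$$h(y_i)\in K+Ky_1+\dots+Ky_i\qquad\text{for all }h\in H.$$
Now apply Miyata's lemma to each of the rings $K(y_1,\dots,y_{i-1})[y_i]$.
\end{proof}

\begin{proof}[Proof of proposition \ref{rat}]
We first put $f$ in normal form. Call a monomial standard if it is divisible by no $x_i^{d_i}$. Let $\Af$ be the affine space of those $g\in\HH^0(\cB)$ for which each $g_i-x_i^{d_i}$ is a combination of standard monomials.

For $f$ in a Zariski neighborhood of $(x_0^{d_0},\dots,x_n^{d_n})$, the standard monomials are a basis of $S/(f)$. Then there is a unique $g\in\Af$ with all $g_i\in(f)$, and it depends algebraically on $f$. On a smaller neighborhood $g$ is regular. There $(g)=(f)$, since the two ideals have the same Hilbert function, and so $g=bf$ for some $b\in\Aut\cB$.

It follows that the pairs $(g,\sigma)\in P^s$, with $g$ in a suitable dense open subset of $\Af$, dominate $\cT$. Two of them have the same image if and only if they have the same $g$ and differ by an element of $H\times\Aut\cC$, where
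$$H=\{b\in\Aut\cB: bg=g\}=1+\Hom(Q_g,\cB).$$
The group $H$ is unipotent, because the entries of $b-1$ lie in $(g)$.

Let $K=\CC(\Af)$ and take for $g$ the generic point of $\Af$. In characteristic zero, a rational function which is constant on the general fibers of a dominant map descends to the target. Therefore
$$\CC(\cT)=K\big(\Hom(Q_g,\cC)\big)^{H\times\Aut\cC}.$$
Here we may replace the two groups by their $K$-points, which are dense, as both groups are open subsets of affine spaces.

Let $R$ be the graded module of syzygies of $g$ over $S\otimes K$. An element $\sigma\in\Hom(Q_g,\cC)$ is a list of rows $\sigma_j\in R_{e_j}$. Two surjections from a finitely generated graded free module onto the same graded module differ by an automorphism of the source. Hence two elements $\sigma$ are in the same orbit of $\Aut\cC$ exactly when their rows generate the same submodule $U\subseteq R$.

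Let $\epsilon_1<\dots<\epsilon_t$ be the distinct values of the $e_j$, with multiplicities $m_1,\dots,m_t$. The submodule $U$ is specified in $t$ steps. At step $a$ we know the submodule $U'$ generated by the rows of degree less than $\epsilon_a$, and we choose the subspace
$$U_{\epsilon_a}/U'_{\epsilon_a}\subseteq W_a=R_{\epsilon_a}/U'_{\epsilon_a}.$$
For general $\sigma$ this is a general subspace of dimension $\min(m_a,\dim W_a)$. So the field of invariants of $\Aut\cC$ is the last term of a tower
$$K=K_0\subseteq K_1\subseteq\dots\subseteq K_t,$$
where $W_a$ is a quotient of $R_{\epsilon_a}\otimes_KK_{a-1}$ and $K_a$ is the function field of a Grassmannian of $W_a$.

The group $H$ acts on $R$ by graded automorphisms. Hence it preserves the tower and acts semilinearly on each $W_a$. Being unipotent, it preserves a complete flag of $R_{\epsilon_a}$, whose image gives an invariant complete flag of $W_a$. By lemma \ref{grass}, each $K_a^H$ is purely transcendental over $K_{a-1}^H$. So $\CC(\cT)=K_t^H$ is purely transcendental over $K$, and therefore over $\CC$.
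\end{proof}

Propositions \ref{exist}, \ref{def} and \ref{rat} together give theorem \ref{general}. The first part of theorem \ref{main} is proposition \ref{char}. For the second, a bundle of $\cM$ satisfying the cohomological conditions is a twist of a weighted Tango bundle. By lemma \ref{chern} its weights are those of $F$, and comparing first Chern classes shows that the twist is trivial. So the locus in question is the set $\cT$ of propositions \ref{def} and \ref{rat}.

\vskip 1 cm
\section{\bf A Second Component.}

Let $\alpha>0$, let $r\ge2$ and $\gamma=(2r+1)n\alpha$, and put $\delta=2\alpha$. The weighted Tango bundles of these weights are stable. For integers $a\le b$ we write
$$[a,b]=\bigoplus_{j=a}^b\OO(j\delta),$$
so that (\ref{tango}) becomes
$$\cB=[rn,(r+1)n],\qquad\cC=[2rn+1,2(r+1)n-1].$$

Choose forms $g_0,\dots,g_n$ without common zeros on $\PPn$, with $\deg g_i=(n+i)\delta$, and let $g(t)=\sum g_it^i$. For a polynomial $u=\sum_{j=0}^{rn}u_jt^j$ set
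$$\Delta(u)=t\,(gu'-rg'u)=\sum_{i,j}(j-ri)\,g_iu_j\,t^{i+j}.$$
Only the powers $t,\dots,t^{(r+1)n-1}$ occur in $\Delta(u)$. Taking coefficients, we obtain a sequence
\begin{equation}\label{west}
0\rightarrow\OO\stackrel{g^r}{\longrightarrow}[rn,2rn]\stackrel{\Delta}{\longrightarrow}[(r+1)n+1,2(r+1)n-1]\rightarrow E\rightarrow0,
\end{equation}
where $E$ is the cokernel. At each point of $\PPn$ the polynomial $g(t)$ is non-zero, and $\Delta(u)=0$ means that $u/g^r$ is constant. So (\ref{west}) is exact, and $E$ is a vector bundle of rank $(r+1)n-1-rn=n-1$.

Up to duality and twist, $E$ is a generalized pull-back of one of the $\mathrm{SL}(2)$-equivariant bundles of \cite{BFL}. What is new here is that, for our choice of degrees, it lies in the moduli space of the weighted Tango bundles.

\begin{prop}\label{E}
The bundle $E$ is stable and has the Chern classes of the weighted Tango bundles of weights $\alpha$ and $\gamma$, but it does not belong to the closure of $\cT$.
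\end{prop}

We will separate $E$ from $\cT$ by one cohomology group, using the following estimate.

\begin{lemma}\label{top}
Let $I\subseteq S$ be the ideal generated by the coefficients of $g(t)^r$. Then $S/I$ vanishes in degree $(n+1)(\gamma-1)$.
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $g^r$ is a combination, with positive coefficients, of all the monomials $\prod g_i^{m_i}$ with $\sum m_i=r$ and $\sum im_i=j$. Exactly one of them is supported on at most two consecutive indices, and by convexity it is the only one that minimizes $\sum i^2m_i$.

Therefore any monomial in the $g_i$ with $m_i+m_{i+1}\ge r$ for some $i$ is congruent modulo $I$ to a combination of monomials with the same $\sum m_i$ and larger $\sum i^2m_i$. This replacement can be repeated only finitely many times. So the image of $\CC[g_0,\dots,g_n]$ in $S/I$ is spanned by the monomials with $m_i+m_{i+1}\le r-1$ for all $i$. Grouping the indices as $\{n,n-1\},\{n-2,n-3\},\dots$, we see that the degree in $S$ of such a monomial is at most
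$$(r-1)\delta\sum_{l=0}^{\lfloor n/2\rfloor}(2n-2l)<(r-1)\delta\sum_{l=0}^{n-1}(2n-2l)=2(r-1)n(n+1)\alpha .$$

As a module over $\CC[g_0,\dots,g_n]$, the ring $S$ is generated in degrees at most $\sum(\deg g_i-1)=(n+1)(3n\alpha-1)$. Hence $S/I$ is concentrated in degrees strictly less than
$$2(r-1)n(n+1)\alpha+(n+1)(3n\alpha-1)=(n+1)(\gamma-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of proposition \ref{E}]
The two middle terms of (\ref{west}) are $\cB\oplus{\mathcal G}$ and $\cC\oplus{\mathcal G}$, where ${\mathcal G}=[(r+1)n+1,2rn]$. So $E$ has the same Chern classes as any $F\in\cT$. In particular $\mu(E)=3\gamma$. The largest degree in $\cC\oplus{\mathcal G}$ is $2\gamma+2(n-1)\alpha<3\gamma$, so $E$ is stable by lemma \ref{stab}.

Put $m=(n+1)(\gamma-1)=\sum(d_i-1)$. For every $F\in\cT$, formula (\ref{coh}) gives
$$\HH^2(F^*(m))=(S/(f))_m\ne0 .$$
Applied to (\ref{west}), the same formula and lemma \ref{top} give
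$$\HH^2(E^*(m))=(S/I)_m=0 .$$
By semicontinuity this vanishing holds on a neighborhood of $E$ in $\cM$, and that neighborhood does not meet $\cT$.
\end{proof}

\begin{remark}
By (\ref{coh}), the bundle $E$ satisfies $\HH^i_*(E)=0$ for $1\le i\le n-3$, and $h^0(E(m))=h^0(F(m))$ for all $m$ and all $F\in\cT$. So the complete intersection condition in theorem \ref{main} cannot be dropped, even for stable bundles with the Hilbert function of a weighted Tango bundle.
\end{remark}

Theorem \ref{second} is now proved: the closure of $\cT$ is an irreducible component of $\cM$, and $E$ lies on a different one. For example, taking $n=4$, $\alpha=1$, $r=2$ and normalizing to $c_1=0$, we find that $\cM_{\PP^4}(0,764,15360)$ is reducible.

\vskip 1 cm

\end{document}
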